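\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}
\newtheorem*{theoremnonum}{Theorem}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{remark}{Remark}
\def\E{{\mathsf E}}
\def\bp{{\mathbb P}}
\def\bq{{\mathbb Q}}
\def\bi{{\mathbb I}}
\def\ca{{\mathcal A}}
\def\cb{{\mathcal B}}
\def\cf{{\mathcal F}}
\def\ch{{\mathcal H}}
\def\cn{{\mathcal N}}
\def\co{{\mathcal O}}
\def\cs{{\mathcal S}}
\def\cu{{\mathcal U}}
\def\cw{{\mathcal W}}
\def\CO{C_{\mathrm{Otter}}}
\def\poi{\mathrm{Poi}}
\def\eps{\epsilon}
\newcommand{\td}[1]{\tilde{#1}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textbf{#1}}}

\title{\fontsize{18}{24}\selectfont An Unconditional Phase Transition at Otter's Threshold: Query and Time--Space Bounds for Graph Matching}
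\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two sparse correlated Erd\H os--R\'enyi graphs with large average degree $\lambda$ and correlation $s$ can be matched in polynomial time when $s>\sqrt{\CO}$, where $\CO\approx0.338$ is Otter's constant. Matching is believed to be hard below this threshold, but the evidence either concerns restricted classes of algorithms or rests on a conjecture. We show, with no hardness assumption, that the cost of the problem jumps at exactly this value of $s$. For $s<\sqrt{\CO}$ and $1\le\lambda\le n^{o(1)}$ we prove three lower bounds, valid for all adaptive randomized algorithms. Finding one correct pair of vertices, or even detecting the correlation, takes $n^{2/3-o(1)}$ queries. Extending one given correct pair to $\log^2n$ correct pairs takes $n^{1/2-o(1)}$ time. Recovering a constant fraction of the matching with $n^{o(1)}$ bits of memory takes $n^{3/2-o(1)}$ time. For $s>\sqrt{\CO}$ and $\lambda=(\log n)^{\alpha+o(1)}$ with $\alpha\in(0,1)$, we solve the same tasks with $n^{1/2+o(1)}$ queries, in $n^{o(1)}$ time and in $n^{1+o(1)}$ time, respectively. The main tool is a second-moment bound for tree likelihood ratios that remains valid at adaptively chosen vertices.
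\end{abstract}

\section{Introduction}
In graph matching one receives two noisy copies of a network, with the vertex names of one copy scrambled, and has to undo the scrambling. A well-known application is the de-anonymization of social networks~\cite{NS}. The standard probabilistic model is the correlated Erd\H os--R\'enyi pair $\mathrm{CER}(n,\lambda,s)$~\cite{PG}. Both graphs have $n$ vertices and average degree $\lambda$, and an edge of one graph is present in the other with probability $s$.

For sparse graphs with $\lambda\to\infty$, the data determine almost all of the correspondence, however small the constant $s$ is~\cite{CKMP,WXY}. Yet the known polynomial-time algorithms need $s>\sqrt{\CO}$, where $\CO\approx0.338$ is Otter's tree-counting constant~\cite{Otter}. Above this value, Cheng, Wang and Ying~\cite{CWY,CWY2} recently reduced the running time to $n^{2+o(1)}$. A central question is whether the threshold belongs to the problem or only to the methods tried so far. The existing evidence covers tests on a pair of local trees~\cite{GMS} and low-degree polynomials~\cite{DDL}, or assumes a conjecture about the latter~\cite{Li}.

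This paper proves that the cost of graph matching does jump at $\sqrt{\CO}$, for arbitrary algorithms. Table~\ref{tab} lists three tasks. Each is information-theoretically feasible on both sides of the threshold, and for each the exponent of $n$ below the threshold exceeds the exponent above it by an absolute constant. To our knowledge, these are the first unconditional lower bounds in general models of computation whose range of validity ends at Otter's threshold.

\begin{table}[h]
\centering
\caption{Cost of three tasks for $\lambda=(\log n)^{\alpha+o(1)}$, $\alpha\in(0,1)$. The lower bounds hold for all $1\le\lambda\le n^{o(1)}$. In the last row the output is a stream of at most $n^{1+o(1)}$ pairs that form a partial matching.}
\label{tab}
\begin{tabular}{llcc}
\hline
Task & Resource & $s>\sqrt{\CO}$ & $s<\sqrt{\CO}$\\
\hline
Find one correct pair, or detect the correlation & queries & $\le n^{1/2+o(1)}$ & $\ge n^{2/3-o(1)}$\\
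Extend one correct pair to $\log^2n$ correct pairs & time & $\le n^{o(1)}$ & $\ge n^{1/2-o(1)}$\\
Almost exact recovery with $n^{o(1)}$ bits of memory & time & $\le n^{1+o(1)}$ & $\ge n^{3/2-o(1)}$\\
\hline
\end{tabular}
\end{table}

Our lower bounds are polynomial. They do not prove the conjectured superpolynomial hardness below the threshold, which would separate major complexity classes, and we do not claim that their exponents are optimal.

\section{Related Work}
\subsection{Limits, algorithms and hardness for $\mathrm{CER}(n,\lambda,s)$}
The information-theoretic thresholds are determined in~\cite{CKMP,WXY,DD}. The computational picture for $\lambda=n^{o(1)}$ has two sides.
\begin{itemize}
\item \emph{\underline{Above the threshold:}} Polynomial-time algorithms are based on counting trees~\cite{MWXY} or on tree correlation tests~\cite{GLM,GMS}. The best running time we know of is $n^{2+o(1)}$, obtained in~\cite{CWY} for $\lambda=(\log n)^{\alpha+o(1)}$ and in~\cite{CWY2} for all diverging $\lambda\le(\log n)^{O(1)}$. It had been reached earlier for $s$ close to one~\cite{MRT}.
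\item \emph{\underline{Below the threshold:}} Ding, Du and Li~\cite{DDL} showed that low-degree polynomials cannot strongly separate a correlated pair from an independent one. Li~\cite{Li} deduced hardness of partial recovery from a strengthened low-degree conjecture.
\end{itemize}

\subsection{Tree correlation testing}
The closest earlier result is due to Ganassali, Massouli\'e and Semerjian~\cite{GMS}. They diagonalized the likelihood ratio of two Galton--Watson trees and deduced that its second moment stays bounded when $s^2\le\CO$. This concerns the neighborhoods of two fixed vertices. A general algorithm is stronger in three ways. It chooses where to look after seeing the data, it compares all the vertices it has seen at once, and it finds cycles. Our lower bounds account for all three.

\subsection{Query and time--space lower bounds}
The birthday bound of order $\sqrt n$ for exploring sparse graphs goes back to Goldreich and Ron~\cite{GR}. Goldreich~\cite{Gol} showed that testing isomorphism of two bounded-degree graphs with small components takes about $n^{2/3}$ queries in the worst case. Huang and Yang~\cite{HY} studied correlation detection from two randomly sampled induced subgraphs; Otter's constant plays no role in their threshold. For planted cliques, query complexity is studied in~\cite{RS,MVW}.

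We borrow several ideas. Bounding a distinguishing advantage through a lower bound on the likelihood ratio is Patarin's technique~\cite{Pat}. Proposition~\ref{prop:tree} is in the spirit of the revealment inequality of Schramm and Steif~\cite{SS}. Checking an estimate against held-out data is used in the low-degree setting in~\cite{DHSS,Li}. The passage from short computations to a time--space tradeoff is the method of Borodin and Cook~\cite{BC}. Our algorithms are the easier half of the paper. They use the five-witness test of~\cite{CWY2}, grow a matching from a seed as in~\cite{YG}, and save memory by a random walk as in~\cite{AKLLR}.

\section{Model and Main Results}
\subsection{Notation}
Symbols with a tilde refer to the second graph or tree. We write $\cn(u)$ for the set of neighbors of $u$, and $p=\lambda/n$. In a rooted tree $t$, the subtree formed by $y$ and its descendants is $t_y$, and $y\preceq x$ means $x\in t_y$. A \emph{partial matching} is a set of pairs $(u,\td v)$ that uses no vertex twice. Logarithms are natural, implied constants may depend on $s$ and $\eps$, and $n$ is sufficiently large throughout.

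\subsection{Correlated graph pairs and the model of computation}
In $\mathrm{CER}(n,\lambda,s)$, a permutation $\pi$ of $[n]$ is drawn uniformly. Then, independently for each pair $\{u,v\}$, the indicators of $\{u,v\}\in G$ and $\{\pi(u),\pi(v)\}\in\td G$ are drawn so that each equals one with probability $p$, and both equal one with probability $ps$. We denote this law by $\bp$, and the law of two independent $\mathrm{ER}(n,p)$ graphs by $\bq$. We identify $\pi$ with the set of \emph{correct pairs} $(u,\pi(u))$.

A \emph{query} names a vertex of one graph and returns its set of neighbors. Algorithms may be randomized and adaptive, and computation between queries is free.

A \emph{program with time $T$ and space $S$} has $S$ bits of memory and runs for $T$ steps. In each step it makes a query, rewrites its memory, and may print one pair to a write-only stream. It may do so by any rule that depends on the memory, the answer, the time and a free random string. This is the branching program model of~\cite{BC}. It includes every random-access machine that reads the graphs from read-only adjacency matrices or from one read-only list per vertex. Our algorithms run on such a machine with adjacency lists.

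\begin{theoremnonum}[informal statement of Theorems~\ref{th:query}--\ref{th:upper}]
All six bounds in Table~\ref{tab} hold.
\end{theoremnonum}

The lower bounds are proved in three steps.
\begin{itemize}
\item \emph{Expand the likelihood ratio.} We write the likelihood ratio of everything an algorithm has seen as a sum over families of common subtrees of the two explored forests.
\item \emph{Control adaptivity.} The total weight of the common subtrees through a pair of vertices is a conditional expectation of a tree likelihood ratio. Its mean square over the discovered pairs is bounded for every exploration strategy. This is the only place where $s^2<\CO$ is used.
\item \emph{Control interactions.} With fewer than $n^{2/3-\eps}$ queries, the common subtrees rarely touch each other or a cycle, and the log-likelihood ratio is bounded below by a martingale of small variance, up to a small error. With fewer than $n^{1/2-\eps}$ queries, we obtain exponentially small probabilities, which survive a union bound over memory states.
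\end{itemize}

\section{Lower Bounds, Algorithms and Analysis}
\subsection{Tree Correlation Tests}
\step{Signed Galton--Watson trees.} Let $\ch$ be a Galton--Watson tree with $\poi(\lambda)$ offspring in which every vertex carries an independent uniform sign $\xi\in\{\pm1\}$. A \emph{correlated pair} with parameters $(s,\kappa)$ is built recursively from two roots whose signs have correlation $\kappa$. The roots receive $\poi(\lambda s)$ pairs of children, and each such pair starts an independent correlated pair. Each root also receives $\poi(\lambda(1-s))$ further children, which start independent copies of $\ch$.

\step{Likelihood ratio.} Truncation at depth $d$ keeps the vertices of depth at most $d$ and the signs at depth less than $d$. Let $L_d$ be the likelihood ratio of a truncated unlabeled correlated pair with respect to an independent pair. For $\kappa=0$ it is the statistic used in~\cite{CWY}. The root signs are independent of everything else, so the recursion of~\cite[Lemma~2.1]{GLM} only gains one factor. We have $L_0=1$ and
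\begin{equation}\label{eq:rec}
L_{d+1}(t,\td t)=(1+\kappa\xi\td\xi)\,e^{\lambda s}\sum_{J}\Big(\frac s\lambda\Big)^{|J|}(1-s)^{c+\td c-2|J|}\prod_{(y,\td y)\in J}L_d(t_y,\td t_{\td y}),
\end{equation}
where the roots have signs $\xi,\td\xi$ and $c,\td c$ children, and $J$ ranges over partial matchings of the children. Also $\E L_d(t,\ch)=\E L_d(\ch,t)=1$ for every fixed $t$.

For $x\in t$ and $\td x\in\td t$, let $L(x,\td x)$ be the value of $L_d$ on the two trees \emph{re-rooted} at $x$ and $\td x$. An algorithm may pick $x$ because its ancestors look unusual, so the re-rooted tree need not be typical. The next proposition charges $L(x,\td x)^2$ to ancestors, using only what lies below them. It is proved in Appendix~\ref{app:tree}.

\begin{prop}\label{prop:tree}
Suppose $s^2(1+\kappa^2)<\CO$. There is a constant $C_0=C_0(s,\kappa)$ such that, for every $\lambda>0$ and $d$, some function $\Theta\ge0$ of two rooted trees with one distinguished vertex each satisfies
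\begin{align}
L(x,\td x)^2&\le\sum_{y\preceq x}\sum_{\td y\preceq\td x}\Theta(t_y,x;\td t_{\td y},\td x)\quad\text{for all }x\in t,\ \td x\in\td t,\label{eq:charge}\\
\E\sum_{x\in\ch}\sum_{\td x\in\td\ch}\Theta(\ch,x;\td\ch,\td x)&\le C_0\quad\text{for independent }\ch,\td\ch.\label{eq:mass}
\end{align}
\end{prop}

\subsection{Lower Bounds below the Threshold}
In the next three theorems, $s\in(0,\sqrt{\CO})$ and $\eps\in(0,1/6)$ are constants and $1\le\lambda\le n^{o(1)}$.

\begin{theo}[Queries]\label{th:query}
Consider an algorithm that makes at most $n^{2/3-\eps}$ queries. The total variation distance between the laws of its output under $\bp$ and $\bq$ is at most $n^{-\eps}$. If it outputs a pair of vertices, that pair is correct with probability at most $n^{-\eps}$.
\end{theo}

\begin{theo}[Advice]\label{th:advice}
There is a constant $C=C(s,\eps)$ with the following property. Suppose an algorithm receives $S$ bits of advice, which may be any function of $(G,\td G,\pi)$ and of its random string. It makes at most $n^{1/2-\eps}$ queries and outputs a partial matching with $M\le n^{1/2-\eps}$ pairs, of which $K$ are correct. Then, with probability $1-O(1/n)$,
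\[
K^2\le C(S+\log n)M .
\]
\end{theo}

A correct pair is $O(\log n)$ bits of advice. Taking $K=M=\lceil\log^2n\rceil$ therefore gives the second row of Table~\ref{tab}, with no limit on memory.

\begin{theo}[Time and space]\label{th:ts}
There is a constant $C=C(s,\eps)$ with the following property. Suppose a program with time $T$ and space $S$ prints $M$ pairs, counted with repetition, among which are $K$ distinct correct pairs. With probability $1-O(1/n)$, either the printed pairs do not form a partial matching, or
\[
K^2\le C(S+\log n)\,M\,\big\lceil T/n^{1/2-\eps}\big\rceil .
\]
In particular, printing a partial matching with $K\ge n^{1-o(1)}$ and $M\le n^{1+o(1)}$, with probability bounded away from zero, requires $T(S+\log n)\ge n^{3/2-o(1)}$.
\end{theo}

\subsection{Algorithms above the Threshold: \texttt{WalkAlign}}
Here $s\in(\sqrt{\CO},1]$ and $\alpha\in(0,1)$ are constants, and $\lambda=(\log n)^{\alpha+o(1)}$. We use the following form of the tests in~\cite{CWY,CWY2}. It is derived from results of~\cite{CWY} in Appendix~\ref{app:test}.

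\begin{lem}\label{lem:test}
There is a deterministic test of a pair $(u,\td v)$ that runs in $n^{o(1)}$ time and space. It reads a neighborhood of $u$ and a neighborhood of $\td v$, each of size $n^{o(1)}$ and each independent of the choice of the other vertex. It rejects if $u$ or $\td v$ has degree above $\log n$. Under $\bp$, with high probability it accepts no incorrect pair and all but $o(n)$ correct pairs. Under $\bq$, with high probability it accepts no pair.
\end{lem}

\begin{algorithm}[H]
\caption{\texttt{WalkAlign}}
\begin{algorithmic}[1]
\STATE Pick $u$ uniformly at random, and scan all $\td v$ until $(u,\td v)$ is accepted. Stop if none is.
\FOR{$\lceil\lambda n\log^2n\rceil$ rounds}
\STATE Print $(u,\td v)$.
\STATE Replace $(u,\td v)$ by a uniformly random accepted pair in $\cn(u)\times\td\cn(\td v)$. Stop if there is none.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theo}\label{th:upper}
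Under these assumptions, each of the following holds with high probability.
\begin{itemize}
\item[(i)] An algorithm with $n^{1/2+o(1)}$ queries and $n^{1+o(1)}$ time finds a correct pair under $\bp$, and reports that it found none under $\bq$.
\item[(ii)] Given a uniformly random correct pair and $k\le n/2$, one finds $k$ correct pairs in $k\,n^{o(1)}$ time.
\item[(iii)] \texttt{WalkAlign} uses $n^{1+o(1)}$ time and $n^{o(1)}$ space. It prints $n^{1+o(1)}$ pairs, all correct, and $n-o(n)$ of them are distinct.
\end{itemize}
\end{theo}

\subsection{Explorations and Links}\label{sec:explore}
This subsection prepares the lower bounds. Fix $\kappa\ge0$ with $s^2(1+\kappa^2)<\CO$. By fixing the random string, we may consider a deterministic algorithm. Suppose it makes at most $q\le n^{2/3}$ queries, none repeated, and set
\[
\Delta=\lceil8\lambda\log n\rceil,\qquad m=q(\Delta+1),\qquad d=q+2 .
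\]

\step{The explored forests.} Let $\cs$ be the set of queried vertices of $G$. Let $\cu$ be the set of \emph{discovered} vertices, namely $\cs$ and its neighbors. When $x$ is queried, it first becomes a new root if it was undiscovered. Its undiscovered neighbors become its children, and its edges to discovered but unqueried vertices are called \emph{surplus}. The parent--child edges form a forest $X$ on $\cu$. Let $\cb$ be the set of endpoints of surplus edges. Define $\td\cs,\td\cu,\td X,\td\cb$ in the same way.

We abort as soon as a vertex gets more than $\Delta$ children. Until then $|\cu|,|\td\cu|\le m$. By the Chernoff bound, with probability $1-O(n^{-4})$ all degrees are at most $\Delta$, in which case no run is aborted.

For the analysis we give every vertex a uniform sign, which the algorithm does not see. Under $\bp$ the signs of $u$ and $\pi(u)$ have correlation $\kappa$. Apart from this, the signs are independent of each other and of the graphs. The \emph{transcript} $\Gamma$ consists of the answers and the signs of the queried vertices. It is \emph{regular} if the run was not aborted.

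\step{The ideal law.} Under $\bq$, a query in $G$ produces a $\mathrm{Binom}(n-|\cu|,p)$ number of children with uniformly random undiscovered names, and each possible surplus edge appears independently with probability $p$. The \emph{ideal law} $\bi$ on transcripts replaces these binomial numbers by $\poi(\lambda)$ in both graphs. An aborting step records only the number of children.

\begin{lem}\label{lem:ideal}
On transcripts, $d_{\mathrm{TV}}(\bq,\bi)^2\le q\lambda(p+m^2/n^2)$. For regular $\Gamma$, we have $\bq(\Gamma)\le e^{pqm}\bi(\Gamma)$.
\end{lem}

Under $\bi$ we view $X$ and $\td X$ as the explored parts of two forests of independent signed Galton--Watson trees, and we evaluate $L(x,\td x)$ in these full forests. Given the transcript at any time, the subtrees of the unqueried vertices are independent copies of $\ch$. Nothing is known about the subtree of a vertex when it is discovered. Hence we may assign an independent copy of $\ch$ in advance to the $i$-th discovered vertex of a forest, or of one tree, and we may do this for several trees at once. We call this \emph{presampling}.

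\begin{de}[Links]
A \emph{link} $F$ is an isomorphism between a nonempty subtree of $X$ and a subtree of $\td X$, both regarded as unrooted. We view it as a set of $|F|$ pairs of partners. Let $b(F)$ be the number of edges of $X$ or $\td X$ that leave one of the two subtrees at a vertex whose partner is queried. Define
\[
w(F)=\frac1n\Big(\frac s\lambda\Big)^{|F|-1}(1-s)^{b(F)}\prod_{(x,\td x)\in F\cap(\cs\times\td\cs)}e^{\lambda s}(1+\kappa\xi_x\td\xi_{\td x}),\qquad
\ell(x,\td x)=n\sum_{F\ni(x,\td x)}w(F).
\]
\end{de}

\begin{lem}\label{lem:cond}
Under $\bi$, at every time and for all $(x,\td x)\in\cu\times\td\cu$, $\ell(x,\td x)$ is the conditional expectation of $L(x,\td x)$ given the current transcript.
\end{lem}

\begin{lem}\label{lem:second}
List the vertices of the two forests in order of discovery as $x_1,x_2,\dots$ and $\td x_1,\td x_2,\dots$. Summing over those that exist,
\[
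\E_\bi\sum_{i,i'\le m}L(x_i,\td x_{i'})^2\le C_0m^2,\qquad
\E_\bi\sum_{i,i'\le m}\mathbf 1\{x_i\in\cb\}L(x_i,\td x_{i'})^2\le2C_0pm^3 .
\]
\end{lem}

\begin{lem}\label{lem:joint}
Let $\Gamma$ be regular, and let $\sigma\subseteq\cu\times\td\cu$ be a partial matching with $k$ pairs. Let $N_1$ be the number of revealed edges of $G$ that $\sigma$ maps to revealed edges of $\td G$; call these edges and their images \emph{common}. Let $N_0$ be the number of revealed edges of $G$ or $\td G$ that are not common and have an endpoint whose $\sigma$-partner is queried. With $Y_0=ps|\cs||\td\cs|-|\cu||\td\cu|/n$,
\[
\frac{\bp\big(\Gamma,\ \pi\cap(\cu\times\td\cu)=\sigma\big)}{\bq(\Gamma)}
=e^{Y_0+O((k+1)pm+m^3/n^2)}\,n^{-k}\Big(\frac{ns}\lambda\Big)^{N_1}(1-s)^{N_0}\prod_{\sigma\cap(\cs\times\td\cs)}e^{\lambda s}(1+\kappa\xi_x\td\xi_{\td x}).
\]
\end{lem}

Lemmas~\ref{lem:ideal}--\ref{lem:joint} are proved in Appendix~\ref{app:explore}.

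\subsection{Proof of Theorem~\ref{th:query}}
Take $\kappa=0$ and $q=\lfloor n^{2/3-\eps}\rfloor+2$. We may assume that the algorithm ends by naming a pair $(\hat u,\hat v)$ and querying both of its vertices. Put
\[
\eta=\Delta m^3/n^2=n^{-3\eps+o(1)}.
\]
Since $\eps<1/6$, each of $pm$, $q\lambda p$ and $m/n$ is $O(\eta)$. For regular $\Gamma$ let $\Lambda(\Gamma)=\bp(\Gamma,\ \pi(\hat u)\ne\hat v)/\bq(\Gamma)$, and let $\Lambda=0$ otherwise. We will show that
\begin{equation}\label{eq:goal}
\E_\bq(1-\Lambda)_+=O(\sqrt\eta).
\end{equation}
This proves the theorem, since $\sqrt\eta=o(n^{-\eps})$. Indeed, the output pair is incorrect with probability at least $\E_\bq\Lambda$. Also $\bp(\Gamma)\ge\Lambda(\Gamma)\bq(\Gamma)$, so the left side of~\eqref{eq:goal} bounds the total variation distance. By Lemma~\ref{lem:ideal} it suffices to prove~\eqref{eq:goal} under $\bi$, where an abort has probability $O(n^{-4})$.

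\step{Step 1: A lower bound on $\Lambda$.} Fix a regular transcript. Call a family of links \emph{admissible} if
\begin{itemize}
\item no two of its links contain equal or adjacent vertices of $X$, or of $\td X$;
\item none of its links contains a vertex of $\cb\cup\td\cb$ or the pair $(\hat u,\hat v)$.
\end{itemize}
The union $\sigma$ of an admissible family is a partial matching, and it determines the family. If the family has $r$ links and $k$ pairs, then $N_1=k-r$ and $N_0=\sum_Fb(F)$. Lemma~\ref{lem:joint} therefore gives, for a constant $C_1$,
\[
\Lambda\ge e^{Y_0-O(\eta)}\sum_{\text{admissible families}}e^{-C_1pmk}\prod_Fw(F).
\]
Draw a random family by taking $\poi(w(F))$ copies of each link independently. A given family of distinct links has probability $e^{-\sum w}\prod_F w(F)$, where $\sum w$ runs over all links. Put $Y=Y_0+\sum w$. Then
\[
\Lambda\ge e^{Y-O(\eta)}\,\E\big[\mathbf 1\{\text{admissible}\}e^{-C_1pmk}\big],
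\]
where the expectation is over the random family only.

Let $\mu(x)=\frac1n\sum_{\td x}\ell(x,\td x)$ be the expected number of drawn links through $x$, and define $\td\mu(\td x)$ likewise. The forests have degrees at most $\Delta+1$. So the expected number of pairs of drawn links in conflict in $X$ is at most
\[
\frac12\sum_x\mu(x)^2+\sum_{\{x,y\}\in X}\mu(x)\mu(y)\le\Delta\sum_x\mu(x)^2 .
\]
A union bound and the inequality $e^{-a}\ge1-a$ give $\Lambda\ge e^{Y-O(\eta)}(1-R)$, where
\[
R=\Delta\sum_x\mu(x)^2+\Delta\sum_{\td x}\td\mu(\td x)^2+\sum_{x\in\cb}\mu(x)+\sum_{\td x\in\td\cb}\td\mu(\td x)+\frac{\ell(\hat u,\hat v)}n+C_1pm\sum_x\mu(x).
\]
Hence $(1-\Lambda)_+\le|Y|+R+O(\eta)$ on regular transcripts.

\step{Step 2: The error $R$ is small.} All expectations in this step are under $\bi$ and restricted to regular transcripts. By Lemma~\ref{lem:cond} and Jensen's inequality, the bounds of Lemma~\ref{lem:second} also hold for $\ell^2$. We bound the terms of $R$ in turn.
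\begin{itemize}
\item Since $\mu(x)^2\le\frac m{n^2}\sum_{\td x}\ell(x,\td x)^2$, the first two terms have mean $O(\Delta m^3/n^2)$.
\item Since $\ell\le1+\ell^2$ and $\E|\cb|\le2pqm$, the next two have mean $O(pm^3/n)$.
\item Since $\ell(\hat u,\hat v)\le(\sum\ell^2)^{1/2}$, the fifth has mean $O(m/n)$.
\item Using $\ell\le1+\ell^2$ again, the last has mean $O(pm\cdot m^2/n)$.
\end{itemize}
Thus $\E R=O(\eta)$.

\step{Step 3: $Y$ is a martingale with small variance.} Follow $Y$ along the exploration, including a possible aborting step. It starts at zero. Adding a new unqueried root to $X$ creates $|\td\cu|$ links of weight $1/n$ and lowers $Y_0$ by $|\td\cu|/n$. So it does not change $Y$.

Now suppose $x\in\cu$ is queried and gets $c$ children. Old links that avoid $x$ keep their weights. A new link that avoids $x$ is a single pair $(y,\td x)$ with $y$ a new child. Its weight is $(1-s)/n$ if $\td x\in\td\cs$ and $1/n$ otherwise. These links add $c(|\td\cu|-s|\td\cs|)/n$, while $Y_0$ changes by $(\lambda s|\td\cs|-c|\td\cu|)/n$. Writing $\ell'$ for the values after the query, the increment of $Y$ is therefore
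\[
\frac1n\sum_{\td x\in\td\cu}\big(\ell'(x,\td x)-\ell(x,\td x)\big)-\frac{s|\td\cs|}n(c-\lambda).
\]
By Lemma~\ref{lem:cond} it has conditional mean zero, and its conditional second moment is at most
\[
\frac{2m}{n^2}\sum_{\td x\in\td\cu}\E\big[L(x,\td x)^2\,\big|\,\text{current transcript}\big]+\frac{2\lambda m^2}{n^2}.
\]
Queries in $\td G$ are symmetric. Each pair $(x,\td x)$ occurs in at most two steps, and only if both vertices are among the first $m$ discovered. Lemma~\ref{lem:second} now gives
\[
\E_\bi Y^2\le\frac{4C_0m^3+2q\lambda m^2}{n^2}=O(\eta).
\]
Together with Steps 1 and 2, this proves~\eqref{eq:goal}.\qed

\subsection{Proof of Theorems~\ref{th:advice} and~\ref{th:ts}}
Fix $\kappa>0$ with $s^2(1+\kappa^2)<\CO$. The key estimate is the following, proved in Section~\ref{sec:contig}.

\begin{prop}\label{prop:contig}
Let $q=3\lfloor n^{1/2-\eps}\rfloor$. For every integer $j\ge1$ and every set $\cf$ of regular transcripts,
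\[
\bp(\cf)\le n^{6j}\sqrt{\bq(\cf)}+n^{-\eps j}.
\]
\end{prop}

\step{Proof of Theorem~\ref{th:advice}.} Fix the random string and one value of the advice. Let the resulting algorithm also query both vertices of every pair it outputs. Let $\co$ be its output, replaced by $\emptyset$ if the run is aborted or the output is not a partial matching of the allowed size. We check $\co$ against the hidden signs. Put $a=14j\log n$ and
\[
V=\sum_{(x,\td x)\in\co}\xi_x\td\xi_{\td x},\qquad\cf=\big\{\co\ne\emptyset,\ V\ge\sqrt{2a|\co|}\big\}.
\]
Under $\bq$ the terms of $V$ are independent uniform signs given the graphs. So $\bq(\cf)\le e^{-a}$ by Hoeffding's inequality, and Proposition~\ref{prop:contig} gives $\bp(\cf)\le2n^{-\eps j}$.

Under $\bp$, given $(G,\td G,\pi)$, the mean of $V$ is $\kappa|\co\cap\pi|$. Its variance is at most $2|\co|$, because the term of $(x,\pi(y))$ is uncorrelated with every other term except that of $(y,\pi(x))$. If $\kappa|\co\cap\pi|>2\sqrt{2a|\co|}$, Chebyshev's inequality shows that $\cf$ has conditional probability at least $1/2$. Hence
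\[
\bp\big(|\co\cap\pi|^2>8a|\co|/\kappa^2\big)\le4n^{-\eps j}.
\]
Choose $j=\lceil(S+\log_2n)/(\eps\log_2n)\rceil$, so that $a=O(S+\log n)$. A union bound over the $2^S$ values of the advice gives failure probability at most $4/n$. Finally, with probability $1-O(n^{-4})$ no run is aborted for any value of the advice.\qed

\step{Proof of Theorem~\ref{th:ts}.} Since $K\le\min\{M,n\}$, we may assume $T\le n^2$. Cut the run into $B\le2\lceil T/n^{1/2-\eps}\rceil$ blocks of at most $n^{1/2-\eps}$ steps. Let block $h$ print $M_h$ distinct pairs, of which $K_h$ are correct. Choose a block that maximizes $K_h^2/M_h$, with $0/0=0$. Its index and its initial memory form $S+O(\log n)$ bits of advice, from which a query algorithm can replay the block.

By Theorem~\ref{th:advice}, with probability $1-O(1/n)$ the following holds. If the printed pairs form a partial matching, then $K_h^2=O((S+\log n)M_h)$ for this block, and hence for every block. Then
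\[
K^2\le B\sum_hK_h^2=O\big((S+\log n)MB\big).
\]
The last assertion follows because $T\ge K$ and $\eps$ is arbitrary.\qed

\subsection{Proof of Theorem~\ref{th:upper}}
Work on the event of Lemma~\ref{lem:test}. For (i), sample $\lceil\sqrt n\log n\rceil$ vertices in each graph, read their neighborhoods, and test all pairs of sampled vertices. Under $\bp$ the accepted pairs form a matching of size $n-o(n)$, so with high probability the two samples contain one of them. Under $\bq$ nothing is accepted.

Let $\ca$ be the set of $u$ such that $(u,\pi(u))$ is accepted. Let $H\sim\mathrm{ER}(n,ps)$ consist of the edges of $G$ that $\pi$ maps to edges of $\td G$. Given $u\in\ca$ and its partner, testing all of $\cn(u)\times\td\cn(\pi(u))$ lists the neighbors of $u$ in $H[\ca]$, with their partners, in $n^{o(1)}$ time.

We claim that, with high probability, some $\ca'\subseteq\ca$ of size $n-o(n)$ induces a subgraph of $H$ of diameter $O(\log n)$. The argument is standard; see~\cite{Kri}. Put $\delta=2/\sqrt{\lambda s}=o(1)$. Except with probability $4^ne^{-4n}$, any two disjoint sets of size at least $\delta n$ are joined by an edge of $H$. Starting from $\ca$, repeatedly delete a nonempty set $Z$ with $|Z|\le\delta n$ that has at most $|Z|$ neighbors among the other remaining vertices.

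Suppose the deleted set reaches size $\delta n$. At that moment it has size at most $2\delta n$ and at most $2\delta n$ remaining neighbors. This leaves more than $\delta n$ vertices with no edge to it, a contradiction. So the process ends with a set $\ca'$ of size $n-o(n)$. Balls in $H[\ca']$ double in size until they exceed $\delta n$, and any two such balls meet or are adjacent. This proves the claim.

A uniformly random vertex lies in $\ca'$ with high probability, so breadth-first search in $H[\ca]$ proves (ii).

\texttt{WalkAlign} performs a simple random walk on $H[\ca]$ and stores only its current pair and a round counter. The expected hitting time between vertices at distance $r$ is at most $2r$ times the number of edges~\cite{AKLLR}. With high probability $H$ has at most $\lambda n$ edges, so hitting times within $\ca'$ are $O(\lambda n\log n)$. By Markov's inequality, a walk started in $\ca'$ misses an expected fraction $O(1/\log n)$ of $\ca'$. This proves (iii).\qed

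\section{Proof of Proposition~\ref{prop:contig}}\label{sec:contig}
Here $m=n^{1/2-\eps+o(1)}$, so $pm^2\le1$. We first show that few links matter, and then bound their joint weight. Write $\sigma=\pi\cap(\cu\times\td\cu)$.

\subsection{Step 1. There are few coincidences}
Generate $\bp$ from a pair of graphs on a common vertex set, matched by the identity, by naming the vertices of each graph with an independent uniform permutation. Reveal the names only as vertices are discovered. A new root is then uniform among the vertices undiscovered in its graph. In these coordinates let $\cw=\cu\cup\td\cu$. Call each of the following events a \emph{coincidence}:
\begin{itemize}
\item a new root already belongs to $\cw$;
\item a query reveals an edge to a vertex already in $\cw$, and this edge had not been revealed in either graph.
\end{itemize}
Given the past, the first event has probability at most $2m/(n-m)$. For the second, each of at most $2m$ candidate pairs is an edge with conditional probability $p$ or $p(1-s)/(1-p)\le p$. Over all $q$ queries these bounds add up to $O(pqm)\le n^{-\eps}$. A union bound over sets of $j$ trials shows that more than $j$ coincidences occur with probability at most $n^{-\eps j}$.

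Suppose there are at most $j$ coincidences. We draw two conclusions.

First, each graph has at most $j$ surplus edges. To see this, take all revealed edges of both graphs, and join an extra vertex to every root. The cycle rank of this graph increases only at a coincidence, and then by at most one. The number of surplus edges of either graph is the cycle rank of a subgraph.

Second, the common edges form at most $j$ components on $\cu\cap\td\cu$. Indeed, a vertex enters this set either through a coincidence, or along a common edge from a vertex already in the set.

Delete the common edges that are surplus in either graph. There are at most $2j$ of them, so $\sigma$ splits into $r\le3j$ disjoint links $F_1,\dots,F_r$.

\begin{remark}
This step is valid for every $s\le1$, and without a coincidence $\sigma$ is empty. So finding a correct pair always takes $n^{1/2-o(1)}$ queries, and the query bound in Theorem~\ref{th:upper}(i) is optimal.
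\end{remark}

\subsection{Step 2. Reduction to products of link weights}
For such a $\sigma$ with $k$ pairs, $k-r\le N_1\le k-r+2j$. Each forest has at most $r$ edges that join two different links, and each of these contributes at most two to $\sum_ib(F_i)$. Every other contribution comes from a distinct edge counted by $N_0$. Thus $N_0\ge\sum_ib(F_i)-4r$. The exponential factor in Lemma~\ref{lem:joint} is $O(1)$, because $k\le m$ and $pm^2\le1$. Hence, for regular $\Gamma$,
\begin{equation}\label{eq:upper}
\bp(\Gamma,\text{ at most $j$ coincidences})\le O(1)\,(1-s)^{-12j}n^{2j}\,\bq(\Gamma)\sum_{r\le3j}Z_r,
\end{equation}
where $Z_r$ is the sum of $\prod_iw(F_i)$ over all $r$-tuples of links that are pairwise disjoint in both forests. Set $Z_r=0$ on transcripts that are not regular.

\subsection{Step 3. The second moment of $Z_r$}
We show that $\E_\bi Z_r^2\le n^{2r}$. The \emph{top} of a link in $X$ is its vertex closest to the root, and likewise in $\td X$. Fix the discovery indices of the $2r$ tops, which can be done in at most $m^{2r}$ ways. Let $Z$ be the corresponding part of $Z_r$.

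Take additional independent trees $\ch^1,\dots,\ch^r,\td\ch^1,\dots,\td\ch^r$, and realize $\bi$ as follows. When the vertex designated as the $i$-th top in $X$ is discovered, identify it from then on with the root of $\ch^i$. Answer queries to it and its descendants from $\ch^i$. The vertex that it replaces stays forever unqueried in its own tree. Do the same in $\td X$. This does not change the law of the transcript.

Let $X_i$ and $\td X_i$ be the explored parts of $\ch^i$ and $\td\ch^i$. On regular transcripts each has at most $m$ vertices. The link $F_i$ contains no other top, so it is a link between $X_i$ and $\td X_i$. Its weight there is at least $w(F_i)$, since only the edges above its two tops have been dropped. Let $\ell_i$ and $L_i$ denote $\ell$ and $L$ for this pair of trees. By the Cauchy--Schwarz inequality,
\[
Z^2\le\prod_{i=1}^r\Big(\frac1n\sum_{X_i\times\td X_i}\ell_i\Big)^2\le\prod_{i=1}^r\frac{m^2}{n^2}\sum_{X_i\times\td X_i}\ell_i^2 .
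\]
Given the transcript, the $r$ pairs of full trees are independent, and Lemma~\ref{lem:cond} applies to each pair. So Jensen's inequality lets us replace every $\ell_i^2$ by $L_i^2$ in expectation.

Let $\bar\Theta(t,\td t)$ be the sum of $\Theta$ over both distinguished vertices. By~\eqref{eq:charge},
\[
\sum_{X_i\times\td X_i}L_i^2\le\sum_{(y,\td y)\in X_i\times\td X_i}\bar\Theta(\ch^i_y,\td\ch^i_{\td y}).
\]
Expand the product over $i$ according to the discovery indices of $y$ and $\td y$ within their trees. There are at most $m^{2r}$ terms. In each term the $2r$ subtrees lie in different trees, so they can be presampled independently. By~\eqref{eq:mass}, each term has mean at most $C_0^r$. Therefore $\E_\bi Z^2\le(C_0m^4/n^2)^r$, and by Minkowski's inequality
\[
(\E_\bi Z_r^2)^{1/2}\le\big(\sqrt{C_0}\,m^4/n\big)^r\le n^r .
\]

Finally, Lemma~\ref{lem:ideal} gives $\E_\bq Z_r^2\le e\,n^{2r}$. Sum~\eqref{eq:upper} over $\Gamma\in\cf$ and apply the Cauchy--Schwarz inequality. The result is at most
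\[
O(1)\,(1-s)^{-12j}(3j+1)\,n^{5j}\sqrt{\bq(\cf)}\le n^{6j}\sqrt{\bq(\cf)}
\]
for large $n$, uniformly in $j$. Adding the probability from Step 1 completes the proof.\qed

\section{Conclusion}
We showed that the query complexity, the seeded running time and the small-space running time of graph matching all jump at $s=\sqrt{\CO}$. The lower bounds hold for every algorithm, and they all follow from one property of trees: below the threshold, the second moment of the tree likelihood ratio stays bounded even at vertices that an algorithm selects.

The exact exponents below the threshold remain open. Our query argument stops at $n^{2/3}$ because the common subtrees then begin to interact. We also do not treat the critical case $s=\sqrt{\CO}$.

\appendices
Appendix~\ref{app:tree} proves Proposition~\ref{prop:tree}. Appendix~\ref{app:explore} proves the four lemmas on explorations, and Appendix~\ref{app:test} constructs the local test.

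\section{Proof of Proposition~\ref{prop:tree}: Second Moments under Re-rooting}\label{app:tree}
Let $\nu_d$ be the law of $\ch$ truncated at depth $d$. It is a measure on a countable set. Let $\beta$ range over unlabeled rooted trees of depth at most $d$ in which some vertices of depth less than $d$ are marked. Write $e(\beta)$ for the number of edges of $\beta$, and put $\theta_\beta=s^{e(\beta)}\kappa^{\#\text{marks}}$.

\subsection{Diagonalization}
Without signs, the next lemma is the decomposition of~\cite{GMS}. We include the short proof of the signed version.

\begin{lem}\label{lem:diag}
There is an orthonormal basis $(f_\beta)$ of $L^2(\nu_d)$ such that
\[
L_d(t,\td t)=\sum_\beta\theta_\beta f_\beta(t)f_\beta(\td t)\qquad\text{for all }s\in(0,1],\ \kappa\in[0,1].
\]
The function $f_\beta$ depends only on the generations up to the depth of $\beta$.
\end{lem}

\begin{proof}
The case $d=0$ is trivial. Assume the claim for $d$, and let $A$ be the operator on $L^2(\nu_d)$ with kernel $L_d$. A tree of depth $d+1$ consists of a root sign and a Poisson process of subtrees with intensity $\lambda\nu_d$.

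We use the Wiener--It\^o expansion~\cite[Chapter~18]{LP}. The square-integrable functions of this Poisson process form the orthogonal sum, over $k\ge0$, of the spaces of multiple integrals $I_k$ of symmetric $k$-tensors over $L^2(\nu_d)$. For finitely supported $h$, the functions
\[
\Phi_h=e^{-\lambda\nu_d(h)}\prod_{\text{children }y}(1+h(t_y))=\sum_kI_k(h^{\otimes k})/k!
\]
span a dense subspace, and $\E[\Phi_h\Phi_{h'}]=e^{\lambda\langle h,h'\rangle}$.

For a correlated pair, the generating functional of a Poisson process gives
\[
\E[\Phi_h(\ch)\Phi_{h'}(\td\ch)]=e^{\lambda s\langle h,Ah'\rangle}.
\]
So the correlation operator acts on the $k$-th space as $(sA)^{\otimes k}$. The normalized integrals $I_k(f_{\gamma_1}\otimes\dots\otimes f_{\gamma_k})$, one for each multiset $\{\gamma_1,\dots,\gamma_k\}$, form an eigenbasis with eigenvalues $\prod_i s\theta_{\gamma_i}$. Multiply each by $1$ or by the root sign, which have eigenvalues $1$ and $\kappa$. This gives the basis at depth $d+1$.

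Such an integral is a function of the values of $f_{\gamma_1},\dots,f_{\gamma_k}$ at the children. This proves the last assertion.
\end{proof}

\subsection{Deleting a branch}
For $g\in L^2(\nu_d)$, write $\hat g_\beta=\langle g,f_\beta\rangle$.

\begin{lem}\label{lem:delete}
For $k\ge1$,
\[
\E\sum_{z\text{ at depth }k}\big(g(\ch)-g(\ch\setminus\ch_z)\big)^2\le\sum_{\beta:\,e(\beta)\ge k}e(\beta)\,\hat g_\beta^2 .
\]
\end{lem}

\begin{proof}
We may assume $k\le d$. If $e(\beta)<k$, then $\beta$ has depth less than $k$, so deleting $\ch_z$ does not change $f_\beta$. We may therefore assume $\hat g_\beta=0$ for these $\beta$.

Take a truncated correlated pair with parameters $(1-\delta,1)$. By Lemma~\ref{lem:diag},
\[
\E\big(g(\ch)-g(\td\ch)\big)^2=2\sum_\beta\big(1-(1-\delta)^{e(\beta)}\big)\hat g_\beta^2\le2\delta\sum_\beta e(\beta)\hat g_\beta^2 .
\]
By symmetry, the event that $\td\ch$ has fewer vertices than $\ch$ contributes at most half of the left side.

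Given $\ch$ with $N$ vertices, $\td\ch$ arises by cutting each edge with probability $\delta$ and then adding $\poi(\lambda\delta)$ new branches at each surviving vertex. The event that only the edge above $z$ is cut, and nothing is added, has probability at least $\delta(1-\delta)^Ne^{-\lambda\delta N}$. These events are disjoint for different $z$, and each makes $\td\ch$ smaller than $\ch$. Divide by $\delta$ and let $\delta\to0$, using monotone convergence.
\end{proof}

\subsection{Completing the proof}
Let $g(t,x)$ be the value of $g$ on $t$ re-rooted at $x$. If $x$ is the root of $t$, put $\nabla_{t,x}g=g(t,x)$. Otherwise let $y$ be the child of the root with $y\preceq x$, and put
\[
\nabla_{t,x}g=g(t,x)-g(t_y,x).
\]
Telescoping gives $g(t,x)=\sum_{y\preceq x}\nabla_{t_y,x}g$. For $x$ and $\td x$ at depths $k$ and $\td k$, define
\[
\Theta(t,x;\td t,\td x)=3(k+1)^2(\td k+1)^2\big(\nabla_{t,x}\nabla_{\td t,\td x}L_d\big)^2,
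\]
where each operator acts on one argument of $L_d$. Telescoping in both arguments and the Cauchy--Schwarz inequality give~\eqref{eq:charge}, since $(\sum_{k\ge1}k^{-2})^2<3$.

Next we claim that, for every $k\ge0$,
\begin{equation}\label{eq:onevar}
\E\sum_{x\text{ at depth }k}(\nabla_{\ch,x}g)^2\le\sum_{\beta:\,e(\beta)\ge k}(e(\beta)+1)\,\hat g_\beta^2 .
\end{equation}
For $k=0$ this follows from Parseval's identity. For $k\ge1$ we use the Mecke formula. The expected sum of a function of $(\ch,x)$ over the vertices at depth $k$ equals $\lambda^k$ times its expectation on a path of length $k$, from the root to $x$, with an independent copy of $\ch$ at every vertex. This law is invariant under reversing the path. Reversal turns the left side of~\eqref{eq:onevar} into the left side of Lemma~\ref{lem:delete}, which proves the claim.

For fixed $(\td t,\td x)$, the function $\nabla_{\td t,\td x}L_d$ of the first tree has coefficients $\theta_\beta\nabla_{\td t,\td x}f_\beta$. Apply~\eqref{eq:onevar} to this function, and then to each $f_\beta$ in the second tree. We obtain
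\[
\E\sum_{x,\td x}\Theta\le3\sum_\beta\theta_\beta^2(e(\beta)+1)^2\Big(\sum_{k\le e(\beta)}(k+1)^2\Big)^2\le3\sum_\beta\theta_\beta^2(e(\beta)+1)^8 .
\]
By Otter's theorem~\cite{Otter}, there are $O(\CO^{-i})$ unlabeled rooted trees with $i$ edges. For each of them, summing $\kappa^{2\#\text{marks}}$ over all markings gives at most $(1+\kappa^2)^{i+1}$. So the last sum is at most a constant times
\[
\sum_{i\ge0}(i+1)^8\Big(\frac{s^2(1+\kappa^2)}{\CO}\Big)^i .
\]
This is finite and independent of $\lambda$ and $d$, which proves~\eqref{eq:mass}.\qed

\section{Proofs of the Lemmas on Explorations}\label{app:explore}
\subsection{Proof of Lemma~\ref{lem:ideal}}
The logarithm of a ratio of Poisson probabilities is linear. So, for $u\le m$,
\begin{align*}
\mathrm{KL}\big(\mathrm{Binom}(n-u,p)\,\|\,\poi(\lambda)\big)
&=\mathrm{KL}\big(\mathrm{Binom}(n-u,p)\,\|\,\poi(\lambda-pu)\big)+\mathrm{KL}\big(\poi(\lambda-pu)\,\|\,\poi(\lambda)\big)\\
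&\le np^2+(pu)^2/\lambda .
\end{align*}
The chain rule and Pinsker's inequality give the first claim. For the second, note that
\[
\binom{n-u}cp^c(1-p)^{n-u-c}\le e^{p(u+c)}\,\frac{e^{-\lambda}\lambda^c}{c!},
\]
and that $u+c\le m$ at every step of a regular transcript.\qed

\subsection{Proof of Lemma~\ref{lem:cond}}
Paths in the explored forests have length at most $q+1<d$, so the truncation affects no explored vertex. Call the children of an unqueried vertex \emph{fresh}. Unroll~\eqref{eq:rec} from $(x,\td x)$, continuing whenever two discovered vertices are matched with each other. These pairs form a link $F\ni(x,\td x)$, and each edge of $F$ contributes $s/\lambda$.

Any other matched pair of branches includes a fresh branch. That branch occurs in only one factor of the product, and averaging over it replaces this factor by one.

Consider a pair $(y,\td y)\in F$. Let $y$ have $b$ discovered neighbors outside $F$ and $\poi(\rho)$ fresh children, where $\rho=0$ if $y$ is queried and $\rho=\lambda$ otherwise. Define $\td b$ and $\td\rho$ likewise. A variable $N\sim\poi(\rho)$ satisfies
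\[
\E\big[N(N-1)\cdots(N-i+1)(1-s)^{N-i}\big]=\rho^ie^{-s\rho}.
\]
Summing over the discovered--fresh and fresh--fresh matches at $(y,\td y)$ therefore gives the factor
\[
e^{\lambda s-s\rho-s\td\rho+s\rho\td\rho/\lambda}\Big(1-s+\frac{s\td\rho}\lambda\Big)^b\Big(1-s+\frac{s\rho}\lambda\Big)^{\td b}.
\]
The exponential equals $e^{\lambda s}$ if both vertices are queried, and one otherwise. The other two factors give $1-s$ for each leaving edge at a vertex whose partner is queried. The sign factor averages to one unless both vertices are queried. The product over $F$ is $n\,w(F)$.\qed

\subsection{Proof of Lemma~\ref{lem:second}}
Ancestors are discovered before their descendants. By~\eqref{eq:charge}, the first sum is thus at most
\[
\sum_{i,i'\le m}\ \sum_{x\in\ch_{x_i}}\ \sum_{\td x\in\td\ch_{\td x_{i'}}}\Theta(\ch_{x_i},x;\td\ch_{\td x_{i'}},\td x),
\]
where $\ch_y$ is the subtree of $y$ in the full forest. Fix $i$ and $i'$, presample the two subtrees, and drop the condition that the two vertices exist. By~\eqref{eq:mass}, the term has mean at most $C_0$. This proves the first bound.

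For the second bound, treat the two ends of surplus edges separately. Give every vertex of the full forest $m$ independent $\mathrm{Bernoulli}(p)$ coins, and call it \emph{flagged} if one of them equals one. The surplus edge between the $h$-th queried vertex and an unqueried vertex $y$ can be decided by coin $h$ of $y$. Then the unqueried end of every surplus edge is flagged. Alternatively, the edge between a vertex $y$ being queried and $x_i$ can be decided by coin $i$ of $y$. Then the querying end of every surplus edge is flagged.

Both constructions realize $\bi$. In both, the coins of a vertex are consulted only after its discovery, so they can be presampled with its subtree. Flags are independent of the trees and have probability at most $pm$. Repeating the first argument with the sum restricted to flagged $x$ gives $pm\cdot C_0m^2$ for each kind of end.\qed

\subsection{Proof of Lemma~\ref{lem:joint}}
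Counting permutations shows that $\pi\cap(\cu\times\td\cu)=\sigma$ has prior probability
\[
\frac{(n-|\cu|)!\,(n-|\td\cu|)!}{n!\,(n-|\cu|-|\td\cu|+k)!}
=n^{-k}\exp\Big(-\frac{|\cu||\td\cu|}n+O\Big(\frac{m^3}{n^2}+\frac{km}n\Big)\Big).
\]

Fix such a $\pi$. The event $\Gamma$ specifies the pairs that meet $\cs$ in $G$ and the pairs that meet $\td\cs$ in $\td G$. So $\bp(\Gamma\mid\pi)/\bq(\Gamma)$ is the product of the stated sign factors and of one factor for each pair specified in both graphs. This factor is
\begin{itemize}
\item $s/p=ns/\lambda$ for each of the $N_1$ pairs that are edges in both graphs;
\item $(1-s)/(1-p)$ for each of the $N_0$ pairs that are edges in exactly one;
\item $(1-2p+ps)/(1-p)^2=e^{ps+O(p^2)}$ for each remaining pair.
\end{itemize}
Put $D=|\sigma\cap(\cs\times\td\cs)|\le k$. The number of pairs specified in both graphs is
\[
D(n-D)+\binom D2+(|\cs|-D)(|\td\cs|-D)=Dn+|\cs||\td\cs|-O(km).
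\]
Also $N_0+N_1\le2km$, because each of these edges meets a vertex of $\sigma$. The remaining pairs therefore contribute
\[
\exp\big(\lambda sD+ps|\cs||\td\cs|+O(kpm+kp^2n+p^2m^2)\big),
\]
and $(1-p)^{-N_0}=e^{O(kpm)}$. The lemma follows because $1\le\lambda\le m$ and $pm\le1$.\qed

\section{Proof of Lemma~\ref{lem:test}: The Local Test}\label{app:test}
Take $\kappa=0$. As in~\cite{CWY}, fix $\gamma\in(1-\alpha,1)$ and $\gamma'\in(\max\{\alpha,\gamma\},1)$, and put $d=(\log n)^\gamma$ and $\tau=(\log n)^{\gamma'}$. The \emph{local tree} of $(w,u)$ is the depth-$d$ neighborhood of $w$ in $G\setminus u$, provided it is a tree with degrees at most $\tau$. It has $n^{o(1)}$ vertices. We use the following results of~\cite{CWY}.
\begin{itemize}
\item[(a)] Some test on depth-$d$ trees accepts an independent pair with probability $O(n^{-\log\log n})$, and a correlated pair with probability $1-o(1)$ (Theorem~3).
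\item[(b)] The probability that two given local trees have prescribed shapes and contain no correct pair is at most $1+o(1)$ times the probability of these shapes for independent Galton--Watson trees (Appendix~D-B). The single-graph estimate proved there gives the same bound under $\bq$, without the condition on correct pairs.
\item[(c)] The depth-$(d+1)$ neighborhoods of $u$ and $\pi(u)$ can be coupled to agree with a correlated pair of trees with probability $1-o(1)$ (Appendix~D-C).
\item[(d)] With high probability, only $o(n)$ vertices of either graph are within distance $d+1$ of a vertex of degree above $\tau$ (Appendix~C-C).
\item[(e)] The ratio $L_d$ of two local trees can be computed from~\eqref{eq:rec} with $n^{o(1)}$ operations (proof of Theorem~2).
\end{itemize}

Following~\cite{CWY2}, we use an explicit threshold and five witnesses. Accept $(u,\td v)$ if both degrees are at most $\tau$ and there are distinct $w_1,\dots,w_5\in\cn(u)$ and distinct $\td w_1,\dots,\td w_5\in\td\cn(\td v)$ such that, for each $i$, the local trees of $(w_i,u)$ and $(\td w_i,\td v)$ exist and have $L_d\ge n^{11/2}$. The analysis below tolerates a factor $\sqrt n$ in this threshold, and all terms in~\eqref{eq:rec} are nonnegative. So $n^{o(1)}$ bits of precision suffice, and (e) gives the bounds on time and space.

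\step{Correct pairs.} Split according to the outcome of the test in (a). A correlated pair has $L_d<n^6$ with probability at most $o(1)+n^6\cdot O(n^{-\log\log n})=o(1)$. In the coupling (c), the number of common children of the roots with $L_d\ge n^6$ is therefore Poisson with mean $(1-o(1))\lambda s\to\infty$. By (d) and Markov's inequality, all but $o(n)$ correct pairs are accepted with high probability.

\step{Incorrect pairs.} An independent pair has $L_d\ge n^5$ with probability at most $n^{-5}$. By (b) and a union bound over the $n^4$ pairs of local trees, with high probability every pair with $L_d\ge n^5$ contains a correct pair of vertices. Under $\bq$ the same bound shows that nothing is accepted.

Identify the two vertex sets through $\pi$, and suppose $(u,\td v)$ is accepted with $u\ne\td v$. For each $i$, there are paths of length at most $d+1$ from $u$ through $w_i$ and from $\td v$ through $\td w_i$ that share a vertex. Their union contains a path from $u$ to $\td v$ that starts with the edge $uw_i$ or ends with the edge $\td w_i\td v$. One path can serve at most two values of $i$. So the union of the two graphs contains three distinct paths of length at most $2d+2$ between the same two vertices. It therefore contains a connected subgraph with $O(d)$ vertices, no leaves, and one more edge than vertices. The expected number of such subgraphs is at most $d^{O(1)}(2\lambda)^{O(d)}/n=o(1)$.\qed

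\end{document}
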